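\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Absence of smooth inertial manifolds\\ for the 3D viscous primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
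\maketitle

\begin{abstract}
The 3D viscous primitive equations with periodic boundary conditions have the
Ladyzhenskaya squeezing property and a global attractor of finite fractal dimension.
We prove that they need not have a smooth inertial manifold. In the absence of rotation,
and for generic periods, we construct real-analytic time-independent sources for which
(i) no finite-dimensional locally invariant $C^1$ manifold contains the attractor, and
(ii) the linearizations at the equilibria have no common spectral gap.
Statement (i) assumes nothing about normal hyperbolicity or the rate of attraction.
The obstruction is an infinite chain of resonances along a closed curve of equilibria.
\end{abstract}

\section{Introduction}
This paper concerns the 3D viscous primitive equations, the standard hydrostatic model
of large scale motion in the ocean. We use the setting of \cite{petcu,chueshov}. In the box
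\[
\mathcal O=(0,L_1)\times(0,L_2)\times(-L_3/2,L_3/2),
\]
with coordinates $(x_1,x_2,z)$, the horizontal velocity $v=(v^1;v^2)$, the vertical
velocity $w$, the pressure $P$ and the buoyancy $b$ satisfy
\begin{align}
&v_t+(v,\nabla)v+w\pd_zv-\nu(\Delta+\pd_z^2)v+fv^\perp+\nabla P=G_f,\label{pe1}\\
&b_t+(v,\nabla)b+w\pd_zb-\nu(\Delta+\pd_z^2)b=G_b,\label{pe2}\\
&\di v+\pd_zw=0,\qquad \pd_zP=b.\label{pe3}
\end{align}
The operators $\nabla$, $\di$ and $\Delta$ are horizontal, and $f$ is the Coriolis
parameter. All fields are periodic; $v,P$ are even in $z$ and $w,b$ are odd.

Weak solutions were constructed in \cite{LTW}. Cao and Titi \cite{CT} proved global
well-posedness of strong solutions, Petcu \cite{petcu} treated the periodic case, and Ju
\cite{ju1} obtained a global attractor. Chueshov \cite{chueshov} established the squeezing
property in the Ladyzhenskaya form. He deduced that the attractor has finite fractal
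dimension, that finitely many modes are determining, and that a kicked model is ergodic.
Finite dimensionality is now known for other boundary conditions \cite{ju2}, and ergodicity
for degenerate noise \cite{BGN,LLL}.

These results suggest that the long time dynamics is that of a finite system of ordinary
differential equations. The accepted precise form of this statement is the existence of an
\emph{inertial manifold} \cite{FST}: a finite-dimensional invariant manifold which contains
the attractor and attracts all trajectories exponentially. The classical constructions rest
on a stronger form of squeezing and, for smooth nonlinearities, give manifolds of class
$C^{1+\alpha}$; see \cite{zelik}. For equations of Navier--Stokes type the question has been
open since the notion was introduced; see \cite{KZ-kwak}, and \cite{HAK} for its place in
climate modelling.

Equations without $C^1$ inertial manifolds are known. They include damped wave equations
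\cite{MSM}, abstract or nonlocal parabolic equations \cite{rom1,rom2,EKZ}, and a
reaction--diffusion--advection system \cite{KZ-rda}. In \cite{EKZ,KZ-rda} Lipschitz
manifolds are excluded as well. Normally hyperbolic manifolds are excluded for some
reaction--diffusion equations in \cite{MSS,rom3}. In all these examples the nonlinearity is
chosen for the purpose, and Romanov \cite{rom3} points out the lack of physically meaningful
parabolic ones. For a fluid model the nonlinearity is given, and only the sources can be chosen.

We show that \eqref{pe1}--\eqref{pe3} with $f=0$ and suitable steady analytic sources has no
$C^1$ inertial manifold. More generally, its attractor lies in no finite-dimensional locally
invariant $C^1$ manifold (Theorem~\ref{th:main}).

The idea is as follows. Suppose that an equilibrium has eigenvalues $\mu<0<\mu'$ and
$\mu+\mu'$, coupled by the quadratic term. Hartman \cite{hartman} observed that such a
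resonance prevents $C^1$ linearization. We show that it also forces an invariant $C^1$
manifold which is tangent to the first two modes to be tangent to the third. Sell used an
infinite chain of resonances between \emph{stable} modes to exclude $C^2$ manifolds for an
abstract equation \cite{CLS,KZ-smooth}, but those resonances do not obstruct $C^1$
regularity. A chain of Hartman resonances at a single equilibrium is always finite, because
each step raises the eigenvalue.

We therefore construct a closed \emph{curve} of equilibria along which eigenvalues change
their order. (Comparing spectra at different equilibria goes back to \cite{MSS,rom1}.)
The tangent spaces vary continuously, so a mode acquired at one point of the curve is kept
at all others. The hydrostatic approximation produces growth rates proportional to the
horizontal wave number, as in \cite{renardy}. This makes the reordering strong enough at
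every frequency, and the chain never ends.

Section~\ref{sec:prelim} collects standard facts. In Section~\ref{sec:res} we state the results
and derive them from the existence of a resonant chain. Section~\ref{sec:proofs} constructs the
chain. The abstract lemma on resonances is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}
For $j=0,1,2$ let $W_j$ be the space of periodic pairs $U=(v;b)$ of class $H^j$ such that $v$ is
even in $z$, $b$ is odd, $\int_{\mathcal O}v=0$ and $\di\int v\,dz=0$. We regard $\pd_z^{-1}$
as a Fourier multiplier which vanishes on functions independent of $z$. Then
$w=w(v)=-\pd_z^{-1}\di v$ and $P=p(x_1,x_2,t)+\pd_z^{-1}b$.

\begin{proposition}[\cite{petcu,chueshov}]
For $(G_f;G_b)\in W_2$, problem \eqref{pe1}--\eqref{pe3} generates a continuous semiflow $S_t$
in $W_1$. It has a compact global attractor $\Ac$ of finite fractal dimension.
\end{proposition}

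The attractor contains every equilibrium and every bounded backward orbit. The equations
have the form $U_t=F(U)$ with a quadratic polynomial $F$. For $\Phi_j=(u_j;\theta_j)$ its
second derivative is
\[
Q(\Phi_1,\Phi_2)=-\mathcal P\big[(u_1,\nabla)\Phi_2+w(u_1)\pd_z\Phi_2
+(u_2,\nabla)\Phi_1+w(u_2)\pd_z\Phi_1\big].
\]
The orthoprojector $\mathcal P$ onto $W_0$ changes only the vertical mean of the velocity. The
usual anisotropic inequality (see \cite[Lemma 4.1]{chueshov}) gives
\[
\|Q(\Phi_1,\Phi_2)\|_{W_0}^2\le C\|\Phi_1\|_{W_1}\|\Phi_1\|_{W_2}\|\Phi_2\|_{W_1}\|\Phi_2\|_{W_2}.
\]
So $Q$ is a bounded bilinear map from $H^1(0,1;W_0)\cap L_2(0,1;W_2)$ to $L_2(0,1;W_0)$.
By the implicit function theorem, $S_t$ is real-analytic in $W_1$ near any smooth equilibrium
$U$ for $0<t\le1$. Its derivative at $U$ is the compact operator $e^{tL}$, where $L=DF(U)$, and
\begin{equation}\label{D2S}
D^2S_1(U)(\Phi_1,\Phi_2)=\int_0^1e^{(1-t)L}Q(e^{tL}\Phi_1,e^{tL}\Phi_2)\,dt .
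\end{equation}

We use analytic perturbation theory \cite{kato} for families of operators with a fixed domain,
and the following consequence of it.

\begin{lemma}\label{le:alt}
Let $p$ range over an interval or a domain in $\mathbb C$, and let $\mu(p)$ be analytic. Let
$L(p)$, $L'(p)$ be analytic families with compact resolvents whose spectra lie, locally uniformly
in $p$, in a set $|\im\la|\le C(C-\re\la)$. Then each of the relations
\[
\mu(p)\in\spec L(p),\qquad 2\mu(p)\in\spec L(p)+\spec L'(p)
\]
holds either for all $p$ or on a discrete set.
\end{lemma}
\begin{proof}
Locally only finitely many eigenvalues $\la_i$, $\la_j'$ can take part. The products
$\prod(\la_i-\mu)$ and $\prod(\la_i+\la'_j-2\mu)$ are determinants of analytic matrix functions.
\end{proof}

\section{Results}\label{sec:res}
We call an embedded submanifold $\cM\supset\Ac$ of $W_1$ \emph{locally invariant} if $S_t$ maps
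some neighbourhood of $\Ac$ in $\cM$ into $\cM$ for all $0\le t\le1$. This allows the usual
truncation of the equations away from the attractor.

\begin{theorem}[No Inertial Manifold]\label{th:main}
Let $f=0$, $\nu>0$ and $L_3>0$. For all $L_1$ outside a countable set, and all $L_2$ outside a
countable set depending on $L_1$, there are real-analytic time-independent sources
$(G_f;G_b)\in W_2$ such that $\Ac$ is not contained in any finite-dimensional locally invariant
$C^1$ submanifold of $W_1$. In particular, \eqref{pe1}--\eqref{pe3} has no $C^1$ inertial manifold.
\end{theorem}

We derive this from the following statement, which is proved in Section~\ref{sec:proofs}.

\begin{theorem}[Resonant Chain]\label{th:chain}
Under the hypotheses of Theorem~\ref{th:main} there are real-analytic sources with an analytic
curve of smooth equilibria $U_s$, $s\in\R/2\pi\Z$, which has the following properties. Put
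$L_s=DF(U_s)$. For $n=1,2,\dots$ there are real functions $\mu_n(s)$ and projectors $\pi_n(s)$
of rank two, continuous in $s$, with $L_s\pi_n=\pi_nL_s=\mu_n\pi_n$, such that:
\begin{itemize}
\item[\rm(a)] $\mu_1>0$, and the planes $\ran\pi_n(s)$ with odd $n$ are linearly independent.
\item[\rm(b)] $\ker(L_s-\mu_n(s))=\ran\pi_n(s)$ for all but countably many $s$.
\item[\rm(c)] For every $n$ there is $s_n$ such that, at $s=s_n$, the number $\mu_{n+1}-\mu_n$
is a positive eigenvalue of $L_s$ with an eigenvector $u_n$ satisfying
\[
\pi_{n+1}Q(e,u_n)\ne0\quad\text{for all nonzero } e\in\ran\pi_n .
\]
Moreover, at $s=s_n$ and for $j=n,n+1$, $\pi_j$ is the Riesz projector for the whole spectrum of
$L_s$ on the line $\re\la=\mu_j$.
\end{itemize}
\end{theorem}

We say that two subspaces \emph{meet} if they share a nonzero vector.

\begin{lemma}\label{le:cont}
Let $E_s$ be a continuous family of finite-dimensional $L_s$-invariant subspaces. If $E_s$ meets
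$\ran\pi_n(s)$ for one $s$, then it does so for all $s$.
\end{lemma}
\begin{proof}
The set $I$ of such $s$ is closed. For $s$ near a point of $I$ we have $\pi_nE_s\ne0$, whereas
$\pi_n(L_s-\mu_n)=0$. Hence $\mu_n(s)$ is an eigenvalue of $L_s$ on $E_s$. By (b), a dense set of
these $s$ lies in $I$. So $I$ is also open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that such a manifold $\cM$ exists. Its tangent spaces $E_s$ at the points $U_s$ satisfy
the hypotheses of Lemma~\ref{le:cont}. Let $L_su=\mu u$ with $\mu>0$. Perron's method gives a
backward orbit
\[
U_s+e^{\mu t}u+O(e^{(1+\alpha)\mu t}),\qquad t\to-\infty,
\]
with some $\alpha>0$. It lies in $\Ac\subset\cM$, so $u\in E_s$. In particular $E_s$ meets
$\ran\pi_1$.

Assume that $E_s$ meets $\ran\pi_n$ for all $s$, and take $s=s_n$. If $\mu_n\ge0$, then
$\mu_{n+1}>0$ and $E_s$ contains $\ran\pi_{n+1}$. If $\mu_n<0$, then \eqref{D2S} gives
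\[
\pi_{n+1}D^2S_1(U_s)(e,u_n)=e^{\mu_{n+1}}\pi_{n+1}Q(e,u_n),\qquad e\in\ran\pi_n .
\]
So Lemma~\ref{le:hartman} applies to $S_1$, and again $E_s$ meets $\ran\pi_{n+1}$. By
Lemma~\ref{le:cont} this holds for all $s$. By induction and (a), $\dim E_s=\infty$, which is a
contradiction.
\end{proof}

The same example lacks the spectral separation on which the classical constructions rely.

\begin{corollary}[No Spectral Gap]\label{co:gap}
For these sources there is no integer $N$ with the following property: for every $s$ there is
$\vartheta_s\ge0$ such that $L_s$ has exactly $N$ eigenvalues, counted with multiplicity, with
$\re\la>-\vartheta_s$, and none with $\re\la=-\vartheta_s$.
\end{corollary}
\begin{proof}
The corresponding spectral subspaces $E_s$ would be continuous in $s$ and would contain
$\ran\pi_1$. If $E_{s_n}$ meets $\ran\pi_n$, it contains $\ran\pi_{n+1}$, because
$\mu_{n+1}(s_n)>\mu_n(s_n)$. We conclude as above.
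\end{proof}

\begin{remark}
Theorem~\ref{th:main} does not exclude invariant manifolds that are merely Lipschitz.
The condition $f=0$ is essential to our construction of the curve of equilibria, and we leave the
rotating case open. The exceptional periods come from a genericity argument, and we do not identify
them.
\end{remark}

\section{Proofs}\label{sec:proofs}
We prove Theorem~\ref{th:chain}. Five positive numbers
\begin{equation}\label{order}
\rho_0\ \text{(rational)},\qquad \zeta_0,\qquad \eta_0,\qquad h,\qquad \eps_0
\end{equation}
are chosen sufficiently small, in this order. We write $o(1)$ for a quantity which can be made as
small as we wish by such a choice, uniformly in all other variables. After
Section~\ref{ss:inviscid} constants may depend on $\rho_0$. Constants in terms of order $\eps$
may also depend on $h$. The vertical mean is denoted by $\av{\cdot}$.

\subsection{Scaling and sectors}
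Let $m,n$ be positive integers and put
\begin{equation}\label{scale}
h=\Big(\frac{nL_3}{mL_1}\Big)^2,\qquad k_*=\frac{h^{1/2}L_3}{mL_2},\qquad \Lambda=\frac{2\pi m}{L_3}.
\end{equation}
Replace $z$, $x_j$, $t$ by $\Lambda z$, $\Lambda h^{-1/2}x_j$, $\nu\Lambda^2h^{-1}t$ and rescale the
unknowns accordingly. This turns $\nu(\Delta+\pd_z^2)$ into $\Delta+h\pd_z^2$ and leaves the rest of
\eqref{pe1}--\eqref{pe3} unchanged. The period in $z$ becomes $2\pi m$, the period in the slow
variable $X=hx_1$ becomes $2\pi n$, and the wave numbers in $x_2$ form the lattice $k_*\Z$. The
construction depends on $m,n$ only through $h$ until the last step, where we multiply both by a large
common factor.

Our equilibria $U=(v;b)$ will be independent of $x_2$ and $2\pi$-periodic in $X$ and $z$. Up to the
projector $\mathcal P$, the linearization acts on $\Phi=(u;\theta)$ by
\begin{align}
L\Phi&=(\Delta+h\pd_z^2)\Phi+T_1(U)\pd_{x_1}\Phi+T_2(U)\pd_{x_2}\Phi-w\pd_z\Phi-u^1\pd_{x_1}U,\label{lin}\\
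T_j(U)\Phi&=-v^j\Phi+(\pd_z^{-1}u^j)\,\pd_zU-(\mathbf e_j\pd_z^{-1}\theta;0),\notag
\end{align}
where $\mathbf e_1,\mathbf e_2$ is the standard basis of $\R^2$. For fixed $X$ the $T_j(U)$ are
bounded operators on functions of $z$. We put $M(U)=iT_2(U)$.

The complexified phase space splits into $L$-invariant \emph{sectors} $(\sigma,k,\rho)$, where
$\sigma\in n^{-1}\Z$, $k\in k_*\Z$ and $\rho\in m^{-1}\Z$. A sector consists of the functions with
$X$-frequencies in $\sigma+\Z$, wave number $k$ in $x_2$, and $z$-frequencies in the \emph{class}
$\pm\rho+\Z$. The projector $\mathcal P$ acts only in the class $\rho=0$. There we describe $\av u$
by its stream function, so that the underlying space does not vary when $k$ is rescaled.

Let $\cZ_\rho$ be the $L_2$ space of $\mathbb C^3$-valued functions of $z$ with frequencies in
$\rho+\Z$, without parity conditions, and let $\mathcal R(u;\theta)(z)=(u;-\theta)(-z)$. If
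$2\rho\notin\Z$, then $\Phi\mapsto\Phi+\mathcal R\Phi$ identifies $\cZ_\rho$ with the class of
$\rho$ and commutes with \eqref{lin}. In this form the sector operator makes sense for all real $k$
and $\rho\notin\Z$.

\subsection{The stratification}\label{ss:inviscid}
Let $\beta(z)=\sum_{j\ge1}\beta_j\cos2jz$ with $4^{-j}\le\beta_j\le2\cdot4^{-j}$. Denote by $\Gamma$
the set of $\ga>0$ for which $\ga^2\varphi''+\beta\varphi=0$ has a nonzero solution that vanishes at
$0$ and at some positive multiple of $\pi$. Such a solution is odd and periodic.

\begin{lemma}\label{le:indep}
The $\beta_j$ can be chosen so that $\Gamma$ is linearly independent over $\mathbb Q$.
\end{lemma}
\begin{proof}
Any finitely many distinct elements $\ga_i$ of $\Gamma$ are eigenvalues of the Dirichlet problem on a
common interval $(0,\pi m)$. They are simple, and
\[
d\ga_i=\int\varphi_i^2\,d\beta\Big/\Big(2\ga_i\int(\varphi_i')^2\Big).
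\]
By Baire's theorem in the product of the intervals for $\beta_j$, it suffices to show that the
$d\ga_i$ are linearly independent.

A linear relation between them means that $\sum c_iY_i$ is constant, where
$Y_i(z)=\sum_{j=0}^{2m-1}\varphi_i(z+j\pi)^2$. These functions satisfy
$Y_i'''+\ga_i^{-2}(4\beta Y_i'+2\beta'Y_i)=0$. Hence $Y=\sum c_i\ga_i^{-2}Y_i$ satisfies
$(\beta Y^2)'=0$. Since $\beta$ is analytic and has a zero, $Y=0$. Repeating the argument gives
$\sum c_i\ga_i^{-2j}Y_i=0$ for all $j\ge1$, so all $c_i$ vanish.
\end{proof}

We fix such a $\beta$. For $h\ge0$ let $R(h)$ be the least positive eigenvalue of the problem
\begin{equation}\label{roll}
(h-\pd_z^2)^2(-\pd_z^2)\psi_1=R\beta\psi_1,\qquad \psi_1\text{ odd and $\pi$-periodic}.
\end{equation}
In the basis $\sin2jz$ the off-diagonal entries $(\beta_{|i-j|}-\beta_{i+j})/2$ of multiplication by
$\beta$ are positive. By the Perron--Frobenius argument, $R(h)$ is simple and the normalized
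eigenfunction $\psi_1$ has positive coefficients. Both are analytic in $h$, also near $h=0$.

Let $\bar b$ be the odd function with $\bar b'=-R(0)\beta$, and put
\[
\bar U=(0;\bar b),\qquad \bar U_h=\frac{R(h)}{R(0)}\bar U,\qquad
\theta_1=(h-\pd_z^2)\psi_1'',\qquad B=\av{\bar b^2}^{1/2}.
\]
All sine coefficients of $\bar b$ and of $\theta_1$ are negative. Therefore
\[
\chi:=\av{\bar b\,\theta_1|_{h=0}}/(2B^2)>0 .
\]

The operator $M(\bar U)$ is compact. Its nonzero eigenvalues are the square roots of those of the
self-adjoint operator $\pd_z^{-1}\bar b'\pd_z^{-1}$, so they are real or imaginary. In a rational
class the positive ones belong to $R(0)^{1/2}\Gamma$. Different classes have no positive eigenvalue
in common, since an odd solution $\varphi$ is unique up to a factor.

By a \emph{triad} we mean three pairs $(k_j,\rho_j)$ of real numbers such that
\[
k_3=k_1+k_2\ge k_1/3>0,\qquad \rho_3=\rho_1+\rho_2,\qquad \rho_1,\rho_3>0,\qquad k_2\rho_2<0,
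\]
and the $|\rho_j|$ are distinct and lie in $[\rho_0,11\rho_0]$.

\begin{lemma}\label{le:inv}
Let $\rho_0\le|\rho|\le11\rho_0$.
\begin{itemize}
\item[\rm(i)] On $\cZ_\rho$ the operator $M(\bar U)$ has an algebraically simple eigenvalue
$\ga(\rho)=(B/|\rho|)^{1/2}(1+O(\rho))$. The rest of its spectrum lies in $\re\la\le\ga(\rho)/2$.
\item[\rm(ii)] As a function of the profile, this eigenvalue has at $\bar U$ the derivative
$\ga(\rho)(\chi+O(\rho))$ in the direction $(0,0;\theta_1|_{h=0})$. Along the profiles
$(0,\vartheta\cos z;\bar b)$ it is even in $\vartheta$, with negative second derivative at $\vartheta=0$.
\item[\rm(iii)] For a triad, let $e_j\in\cZ_{\rho_j}$ and $e_j^*$ be the right and left
eigenvectors of $k_jM(\bar U)$ with the eigenvalue $|k_j|\ga(\rho_j)$. Then $e_3^*$ does not vanish
on $Q(e_1e^{ik_1x_2},e_2e^{ik_2x_2})$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In the Fourier basis, the row of $\pd_z^{-1}\bar b'\pd_z^{-1}$ with frequency $\rho$ has zero
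diagonal entry and norm $B/|\rho|+O(1)$. Deleting this row and the corresponding column leaves an
operator of norm $O(1)$. So two eigenvalues equal $\pm B/|\rho|+O(1)$, and all others are $O(1)$.

(ii) For a profile $(0,\Theta;b)$, the substitution $u^2=((\la+i\Theta)\varphi)'$ reduces the
eigenvalue problem to $((\la+i\Theta)^2\varphi')'=b'\varphi$. With $p=(\la+i\Theta)^{-2}$ and
$y=p^{-1}\varphi'-b\varphi$ this reads
\begin{equation}\label{floq}
\varphi'=p(b\varphi+y),\qquad y'=-pb(b\varphi+y).
\end{equation}
The matrix of this system is traceless, and it is $O(|\la|^{-2})$ for $|\Theta|\le|\la|/2$. So the
logarithm of the monodromy matrix is $2\pi$ times the mean matrix, up to $O(|\la|^{-4})$. For odd $b$
and even $\Theta$ we obtain $\rho^2=\av p\av{pb^2}+O(|\la|^{-6})$. If $b$ is $\pi$-periodic and
$\Theta=\vartheta\cos z$, this gives
\[
\rho^2\la^4=\av{b^2}-3(\vartheta/\la)^2\big(\tfrac12\av{b^2}+\av{b^2\cos^2z}\big)
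+O(|\vartheta/\la|^4)+O(|\la|^{-2}).
\]
The errors are holomorphic in $\la$, $\vartheta/\la$ and $b$, so they can be differentiated by
Cauchy's estimates. The shift $z\mapsto z+\pi$ gives evenness in $\vartheta$. This proves (ii).

(iii) Put $\ga_j=\ga(\rho_j)$ and $c_j=i\ga_j\operatorname{sgn}k_j$. Let $\varphi_1,\varphi_2,\varphi_3$
solve $\ga_j^2\varphi_j''=\bar b'\varphi_j$ with the Floquet exponents
$(\tilde\rho_1,\tilde\rho_2,\tilde\rho_3)=(\rho_1,\rho_2,-\rho_3)$. Then
\[
e_j=(0,\varphi_j';-\bar b'\varphi_j/c_j)\quad(j=1,2),\qquad
e_3^*(u;\theta)=\av{(\pd_zu^2+\theta/c_3)\varphi_3}.
\]
For flows in the $(x_2,z)$ plane the nonlinearity simply transports $\pd_zu^2$ and $\theta$. After one
integration by parts, the quantity in (iii) is therefore a nonzero multiple of
\[
\mathcal C=d_2(k_3I_1+k_1I_3)+d_1(k_3I_2+k_2I_3),\qquad d_j=c_j^{-2}+(c_jc_3)^{-1}.
\]
Here $I_j=\av{\bar b'r_j\phi}$, $\phi=\varphi_1\varphi_2\varphi_3$ and $r_j=\varphi_j'/\varphi_j$.
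By \eqref{floq} we may normalize so that
\[
\phi=1+O(\rho_0),\qquad r_j=i\tilde\rho_j+|\rho_j|\bar b/B+O(\rho_0^2).
\]
We have $(r_1\phi)'=(\ga_1^{-2}\bar b'+r_1(r_2+r_3))\phi$. Since $\sum\tilde\rho_j=0$ and $\bar b$ is odd,
$\av{\bar b\bar b'\phi}=-\frac12\av{\bar b^2\phi'}=O(\rho_0^2)$. Hence
\[
I_1=-\av{\bar b(r_1\phi)'}=-iB\tilde\rho_1(|\rho_2|+|\rho_3|-|\rho_1|)+O(\rho_0^3),
\]
and symmetrically for $I_2$ and $I_3$.

If $\rho_2>0>k_2$, then to leading order $I_3=0$ and $I_1=I_2=-2iB\rho_1\rho_2$. Hence the leading
part of $\mathcal C$ is
\[
2i\rho_1\rho_2k_3\sqrt{\rho_3}\,\big(\sqrt{\rho_3}+\sqrt{\rho_1}-\sqrt{\rho_2}\big).
\]
If $\rho_2<0<k_2$, then to leading order $I_1=0$ and $I_2=I_3=-2iB\rho_2\rho_3$. The leading part is
$I_2(d_2k_1+d_1(k_2+k_3))$, and $d_1,d_2<0$. In both cases its modulus is at least $c\rho_0^3k_3$,
while the error is $O(\rho_0^4k_3)$.
\end{proof}

\subsection{A circle of equilibria}
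Put $D=h\pd_X^2+\pd_z^2$ and $\{\psi,\cdot\}=\psi_z\pd_X-\psi_X\pd_z$. For $0\le\eta\le\eta_0$ and $R$
near $R(h)$ we take the sources
\begin{equation}\label{sources}
G_f=(0;-hD\Theta^0),\quad G_b=hR\beta'(z),\qquad
\Theta^0=\eta\big(1+\eta(1-\cos X)\big)\cos z .
\end{equation}
We look for equilibria independent of $x_2$ in the form $v=(\psi_z;\Theta)$, $w=-h\psi_X$,
$b=R\bar b/R(0)+\theta$. Since $f=0$, the equations become
\begin{gather}
D\psi_{zz}=\theta_X+\{\psi,\psi_{zz}\},\qquad D\theta=R\beta\psi_X+\{\psi,\theta\},\label{conv}\\
D\Theta=\{\psi,\Theta\}+D\Theta^0 .\label{passive}
\end{gather}
System \eqref{conv} does not involve $\Theta$, and it is invariant under translations in $X$. The
source in \eqref{passive} is not.

Consider \eqref{conv} for $\psi,\theta$ odd and $\pi$-periodic in $z$, with $\psi$ odd and $\theta$
even in $X$. At $R=R(h)$ the kernel of its linearization at zero contains
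$(\psi_1\sin X,\theta_1\cos X)$. The harmonic $j\ge2$ contributes to the kernel only if $j^2R(h)$ is
an eigenvalue of \eqref{roll} with $h$ replaced by $j^2h$. This is false for large $h$, because
$R(h)/h^2$ has a positive limit and so $j^2R(h)<R(j^2h)$. By analyticity it is false for all $h$
outside a countable set, which we exclude.

The kernel is then one-dimensional, and $\av{\beta\psi_1^2}>0$ is the transversality condition of the
Crandall--Rabinowitz theorem \cite{CR}. We obtain an analytic branch of smooth solutions
\[
(\psi,\theta)=\eps(\psi_1\sin X,\ \theta_1\cos X)+O(\eps^2),\qquad R=R(h)+O(\eps^2).
\]
Here $R$ is even in $\eps$ by the shift $X\mapsto X+\pi$.

Replace $X$ by $X-s$ in $(\psi,\theta)$. For small $\eps$, equation \eqref{passive} has a unique
solution which is even in $z$ and satisfies $\Theta(X,z+\pi)=-\Theta(X,z)$. This defines equilibria
$U_s$, analytic in $(\eta,\eps,s)$, all with the same sources \eqref{sources}. At $\eps=0$ we have
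\begin{equation}\label{dU}
U_s=\bar U_h+(0,\Theta^0;0),\qquad
\pd_\eps U_s=\big(\psi_1'\sin(X-s),\ O(\eta);\ \theta_1\cos(X-s)\big).
\end{equation}
The term $O(\eta)$ is uniform in $h$ in every $C^j$ norm, because $D^{-1}$ is uniformly bounded on
functions with zero vertical mean.

Finally, the antilinear map
\begin{equation}\label{anti}
(u^1,u^2;\theta)(X,z)\mapsto\big(\overline{u^1},-\overline{u^2};-\overline\theta\big)(X,\pi-z)
\end{equation}
preserves $\cZ_\rho$. Under $z\mapsto\pi-z$ the coefficient $v^1$ is even and $v^2,w,b$ are odd. By
\eqref{lin}, the map \eqref{anti} therefore commutes with $M(U_s(X,\cdot))$ and with the operator $L_s$
of the sector $(0,k,\rho)$.

\subsection{The leading eigenvalue of a sector}
The next estimates are uniform as $k\to\infty$, and also as $\eta\to0$. We need both.

\begin{proposition}\label{pr:top}
Let $\rho_0\le\rho\le11\rho_0$, $\ga=\ga(\rho)$, $k\ge0.6\ga$, $0\le\eta\le\eta_0$ and
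$|\eps|\le\eps_0\eta^3$. In the sector $(0,k,\rho)$ the operator $L_s$ has a real, algebraically
simple eigenvalue $\mu=\mu(k,\rho;s)$, and all its other eigenvalues have smaller real part. Moreover,
\begin{equation}\label{mu1}
\mu=-k^2+k(\ga+o(1)),\qquad \pd_k\mu=-2k+\ga+o(1),\qquad|\pd_\rho\mu|\le Ck .
\end{equation}
If $\eta\ge\eta_0/2$, then also
\begin{equation}\label{mu2}
\pd_\eps\mu=k\ga\,(\chi\cos s+o(1)).
\end{equation}
\end{proposition}
\begin{proof}
Put $\delta=h/k$, $\hbar=h/\sqrt k$, $\zeta=-i\hbar\pd_X$ and $g=\hbar^2+\hbar\eta^{3/2}$. On
$L_2(\R/2\pi\Z;\cZ_\rho)$ we have
\begin{align*}
\cH:=k^{-1}(L_s+k^2)&=A(U_s(X,\cdot),\zeta)+K,\\
A(U,\zeta)&=-\zeta^2+\delta\pd_z^2+M(U)+ik^{-1/2}T_1(U)\zeta,\\
K\Phi&=\delta\psi_X\pd_z\Phi-\delta u^1\pd_XU_s .
\end{align*}

\emph{Step 1: frozen coefficients.} In this step $\zeta$ is a real number. As $\delta\to0$, the operator
$(\la-\delta\pd_z^2)^{-1}$ and its adjoint converge strongly for $\re\la>0$. Hence its products with the
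compact operator $M(\bar U)$ converge in norm. It follows that the resolvent of $\delta\pd_z^2+M(\bar U)$
is uniformly bounded in $\re\la\ge c>0$ away from $\spec M(\bar U)$. It also follows that the eigenvalue
near $\ga$ and its Riesz projector converge.

A rotation of $u$ shows that $A(\bar U,\zeta)$ is unitarily equivalent to
$-\zeta^2+\delta\pd_z^2+(1+\zeta^2/k)^{1/2}M(\bar U)$. Here
\[
-\zeta^2+(1+\zeta^2/k)^{1/2}\ga\le\ga-\varkappa\zeta^2,\qquad
\varkappa:=1-\frac{\ga}{2k}\in[1/6,1).
\]
Replacing $\bar U$ by $U=U_s(X,\cdot)$ changes $A$ by an operator of norm $o(1)(1+|\zeta|)$. We draw
two conclusions.

For $|\zeta|\le\zeta_0$, the operator $A(U,\zeta)$ has a simple eigenvalue $\alpha(\zeta)$ near $\ga$,
with a uniformly analytic projector $\Pi(\zeta)$, and
\begin{equation}\label{alpha}
\alpha(\zeta)=\alpha(0)-(\varkappa+o(1))\zeta^2+O(|\eps|k^{-1/2}|\zeta|).
\end{equation}
Indeed, if $v^1=0$ then $\alpha$ is even, by the reflection $u^1\mapsto-u^1$. The number
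$\alpha(0)=\ga+o(1)$ is real by \eqref{anti}.

Put $\Pi(\zeta)=0$ for $|\zeta|>\zeta_0$. Then for all $\zeta$ and $\re\la\ge\ga-\zeta_0^2/7$,
\begin{equation}\label{rest}
\big\|(1+\zeta^2-\delta\pd_z^2)(\la-A(U,\zeta))^{-1}(1-\Pi(\zeta))\big\|\le C(\zeta_0).
\end{equation}
For large $|\zeta|$ or $|\la|$ this follows from a Neumann series.

\emph{Step 2: a scalar model.} Regard $\alpha(0)$ as a function of the point $X$ at which the
coefficients are frozen. For small $h$ the second assertion of Lemma~\ref{le:inv}(ii) remains true for
$\delta\pd_z^2+M$ at $\bar U_h$. By \eqref{sources} and $|\eps|\le\eps_0\eta^3$, this function
therefore has a critical point $X_0=o(1)$. (If $\eps=0$ we take $X_0=0$.)

From now on we freeze the coefficients at $U^0=U_s(X_0,\cdot)$. We write $\alpha_0=\alpha(0)$ and
$\Pi=\Pi(0)=e\otimes e^*$. The function
\[
V(X)=-e^*\big([M(U_s(X,\cdot))-M(U^0)]e\big)
\]
is real by \eqref{anti}, and $V(X_0)=V'(X_0)=0$. In $C^3$ it equals
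$c\eta^3(\cos X_0-\cos X)+O(\eps)$, where $c$ lies between two positive constants. Thus
$V\asymp\eta^3|X-X_0|^2$, with the distance taken on the circle.

The two lowest eigenvalues of $H=\varkappa\zeta^2+V$ satisfy
\begin{equation}\label{gap}
0\le E_1<E_2\le Cg,\qquad E_2-E_1\ge3c_1g
\end{equation}
with some $c_1>0$. For small $\hbar^2/\eta^3$ this is the harmonic approximation \cite{simon}. For
large $\hbar^2/\eta^3$ it is perturbation theory. In between it follows from compactness and the
simplicity of the ground state.

Let $H_0$ be the compression of $H$ to the frequencies $|\zeta|\le\zeta_0$. The part of $H$ which couples
low and high frequencies has relative form bound $O(\eta^{3/2}/\zeta_0)$. The high frequency block is at
least $\zeta_0^2/6$, which is much larger than $g$. So \eqref{gap} also holds for $H_0$, after adjusting
the constants. From now on $E_1$ is the lowest eigenvalue of $H_0$, and $a_0$ is its normalized eigenfunction.

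\emph{Step 3: comparison.} Let $J$ be the Fourier multiplier equal to $\Pi(\zeta)\Pi+(1-\Pi(\zeta))(1-\Pi)$ for
$|\zeta|\le\zeta_0$ and to $1$ otherwise. Then $J-1=O(|\zeta|)$, and $J^{\pm1}$ are bounded in the graph norm
of $\delta\pd_z^2$. Write
\[
\Phi=J\big(a(X)e+\Phi'\big),
\]
where $a$ has only frequencies $|\zeta|\le\zeta_0$ and $\Pi\Phi'$ has none of them. In these coordinates
$A(U^0,\zeta)=\alpha(\zeta)\oplus A'$, and \eqref{rest} bounds the resolvent of $A'$. Define
\begin{align*}
\|\Phi\|_+&=\|(H_0+g)^{1/2}a\|+\|(1+\zeta^2-\delta\pd_z^2)\Phi'\|,\\
\|\Phi\|_-&=\|(H_0+g)^{-1/2}a\|+\|\Phi'\| .
\end{align*}
We claim that $\cH$ differs from $\cH_0=(\alpha_0-H_0)\oplus A'$ by an operator of norm $o(1)$ from
$\|\cdot\|_+$ to $\|\cdot\|_-$.

Let $\|\Phi\|_+\le1$, and let $\Psi$ have norm at most $1$ in the dual of $\|\cdot\|_-$. Then
$\Phi=ae+O(1)$ and $\Psi=a'e^*+O(1)$ in $L_2$, where $a$ and $a'$ are bounded in the form norm of
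$H_0+g$. Consequently $\|\zeta\Phi\|\le C$ and
\[
\big\|\eta^2|X-X_0|\Phi\big\|+\big\|\eta^2|X-X_0|\Psi\big\|\le C\eta^{1/2},\qquad
\|(1-\delta\pd_z^2)\Phi\|+\|\Psi\|\le Cg^{-1/2}.
\]
There are three contributions to $\Psi((\cH-\cH_0)\Phi)$.
\begin{itemize}
\item The variable parts of $M$ and $T_1$ have norm $O(\eta^2|X-X_0|)$. The pairing of the variable part of
$M$ with $ae$ and $a'e^*$ is exactly the term $-V$ of $\cH_0$. All remaining pairings are $O(\eta^{1/2})$.
\item The operator $K$ contributes
\[
O\big(g^{-1}(\delta\eta^2+\delta^{1/2}|\eps|)\big)=O(\eta^{1/2})+O(\eps_0h^{-1/2}).
\]
\item The error in \eqref{alpha} contributes $o(1)+O(|\eps|(kg)^{-1/2})=o(1)+O(\eps_0h^{-1/2})$. It
involves only the scalar block.
\end{itemize}
This proves the claim.

Put $\la_0=\alpha_0-E_1$. In the region $\re\la\ge\la_0-c_1g$, $|\la-\la_0|\ge c_1g$, the resolvent of
$\cH_0$ is bounded from $\|\cdot\|_-$ to $\|\cdot\|_+$. The bound on the scalar block does not depend on
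$\zeta_0$. By a Neumann series, $\cH$ has no spectrum in this region and exactly one eigenvalue in the disc
$|\la-\la_0|<c_1g$. This eigenvalue is real by \eqref{anti}, which proves the first assertion and the first
relation in \eqref{mu1}.

\emph{Step 4: derivatives.} Integrating the resolvents over the boundary of the disc, we find right and left
eigenvectors with $\Phi^*(\Phi)=1$ and
\begin{gather*}
\Phi=a_0e+o(1),\quad\Phi^*=a_0e^*+o(1)\quad\text{in }L_2,\\
\|\zeta\Phi\|=o(1),\qquad\delta^{1/2}\|\pd_z\Phi\|\le C .
\end{gather*}
The formula $d\mu=\Phi^*(dL_s\,\Phi)$ now gives the other two relations in \eqref{mu1}. For $\pd_\rho$ we first
conjugate by $e^{i\rho z}$.

If $\eta\ge\eta_0/2$, then $\int|X-X_0|^2|a_0|^2\,dX\le Cg\eta^{-3}=o(1)$. Thus, up to $o(1)$, $k^{-1}\pd_\eps\mu$
is the derivative of $\ga$ in the direction $\pd_\eps U_s$ of \eqref{dU}, taken at $X=0$. The component $v^1$
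contributes nothing, because the left eigenvector of $M(\bar U)$ vanishes on $u^1$. So Lemma~\ref{le:inv}(ii)
gives \eqref{mu2}.
\end{proof}

Being simple, $\mu$ is analytic in the parameters. Complex conjugation and $\mathcal R$ show that the same
eigenvalue occurs for $(\pm k,\pm\rho)$, and we extend the notation accordingly.

\subsection{Nondegeneracy of the resonances}
For a triad write $\ga_j=\ga(\rho_j)$ and $\mu^{(j)}=\mu(k_j,\rho_j;s)$. Let $\Phi_j$ and $\Phi_j^*$ be the
corresponding right and left eigenvectors, including the dependence on $x_2$. The triad is \emph{resonant at $s$} if
\[
\mu^{(3)}=\mu^{(1)}+\mu^{(2)} .
\]
It is \emph{rational} if $k_2/k_1$ and the $\rho_j$ are rational. Given a triad, a sector $(\sigma,k',\rho')$ is
\emph{rational} if $\sigma$, $k'/k_1$ and $\rho'$ are rational.

For large $k$ the eigenvectors concentrate near slightly different points $X_0$, so their interaction may be
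exponentially small. We show that it is nonzero by analytic continuation to $\eta=\eps=0$.

\begin{proposition}\label{pr:gen}
For every small $h$ outside a countable set there are $\eta\in[\eta_0/2,\eta_0]$, $\eps\in(0,\eps_0\eta^3]$ and a
countable set $\mathcal K\subset\R$ with the following property. If a rational triad with
$|k_j|\ge\frac23\ga_j$ and $k_1\notin\mathcal K$ is resonant at $s$, then
\begin{itemize}
\item[\rm(i)] $\Phi_3^*(Q(\Phi_1,\Phi_2))\ne0$;
\item[\rm(ii)] for $j=1,3$, no rational sector other than $(0,\pm k_j,\rho_j)$ contains an eigenvalue of $L_s$
with real part $\mu^{(j)}$.
\end{itemize}
\end{proposition}
\begin{proof}
Call a rational triad \emph{basic} if $|k_j|\ge0.65\ga_j$ and
\begin{equation}\label{basic}
2k_1k_2=k_3\ga_3-k_1\ga_1-|k_2|\ga_2 .
\end{equation}
There are countably many basic triads. Multiply the wave numbers of one of them by $\tau\in[0.95,1.05]$. By
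\eqref{mu1},
\[
\mu^{(3)}-\mu^{(1)}-\mu^{(2)}=2k_1k_2\big(\tau-\tau^2+o(1)\big)
\]
in the $C^1$ norm with respect to $\tau$. So the resonance occurs for exactly one $\tau=\tau(p)$, where
$p=(h,\eta,\eps,s)$. This function is analytic in $(\eta,\eps,s)$, and also in $h$ when $\eps=0$. By \eqref{mu1}
again, every triad in the statement arises from a basic one in this way.

Fix a basic triad, $j\in\{1,3\}$, and a rational sector $(\sigma,k',\rho')$ other than $(0,\pm k_j,\rho_j)$.
Multiply all wave numbers, including $k'$, by $\tau(p)$. Call $p$ \emph{bad} if (i) fails, or if $2\mu^{(j)}$ is
the sum of an eigenvalue from this sector and an eigenvalue from the complex conjugate sector. A violation of (ii)
in this sector makes $p$ bad.

We claim that $(h,0,0,0)$ is bad for at most countably many $h$. Assume this for the moment, and take $h$ good for
all the countably many choices above. By Lemma~\ref{le:alt} only countably many points $(h,\eta,0,0)$ are bad, so
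we can fix a good $\eta$. In the same way we fix $\eps>0$ with $(h,\eta,\eps,0)$ good. Then only countably many $s$
are bad, and we let $\mathcal K$ consist of the corresponding numbers $\tau(p)k_1$.

It remains to prove the claim. For $\eta=\eps=0$ the equilibrium is $\bar U_h$, and the $\Phi_j$ do not depend on $X$.
As $h\to0$ we have $\tau\to1$, and the eigenvectors tend to those of Lemma~\ref{le:inv}(iii). The right eigenvectors
converge in $H^1$, because $M(\bar U_h)$ maps $L_2$ to $H^1$. So (i) holds for all sufficiently small $h$, and by
analyticity it fails only on a discrete set.

The sector now splits according to the wave number $\xi\in h(\sigma+\Z)$ in $x_1$. After a rotation of $u$, the
spectrum of each piece lies in
\begin{equation}\label{piece}
-\kappa^2+\spec\big(h\pd_z^2+\kappa M(\bar U_h)\big),\qquad\kappa^2=(\tau k')^2+\xi^2,
\end{equation}
where the operator acts in the class $\rho'$. If $|k'|=k_j$ and the class is that of $\rho_j$, then $\xi\ne0$. By
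\eqref{alpha} and \eqref{rest}, all these eigenvalues then have real part less than $\mu^{(j)}$, and there is
nothing to prove.

In the remaining cases, fix one piece of the sector and one piece of the conjugate sector. By Lemma~\ref{le:alt} it is
enough to show that $2\mu^{(j)}$ cannot lie in the sum of the two sets \eqref{piece} for all $h$. Suppose that it does.

The first part of Step 1 above also works for complex $\delta$ with $|\arg\delta|\le\pi/3$. By Rouch\'e's theorem,
$\tau$ and $\mu^{(j)}$ therefore extend holomorphically to small $h$ with $|\arg h|<\pi/4$, and they keep their limits
at $h=0$. By Lemma~\ref{le:alt} the supposed relation persists there.

Let $h\to0$ along a ray $\arg h=\omega\in(0,\pi/4)$. The two eigenvalues remain bounded, since their sum is bounded and
they lie in a fixed angle opening to the left. By the compactness argument of Step 1, every limit point of
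$\spec(h\pd_z^2+\kappa M(\bar U_h))$ lies in
\[
|k'|\spec M(\bar U)\ \cup\ e^{i\omega}(-\infty,0].
\]
The real number $2(k'^2-k_j^2+k_j\ga_j)$ is thus a sum of two points of this set. The spectrum of $M(\bar U)$ is
countable and contains $0$. So for all but countably many $\omega$ both points must belong to $|k'|\spec M(\bar U)$.
Taking real parts, we get
\begin{equation}\label{relation}
2(k'^2-k_j^2)+2k_j\ga_j=|k'|(\pm\ga'\pm\ga''),
\end{equation}
where each of $\ga',\ga''$ is zero or a positive eigenvalue of $M(\bar U)$ in the class $\rho'$.

By \eqref{basic}, $k_1$ is a combination of $\ga_1,\ga_2,\ga_3$ with nonzero rational coefficients. After division by
$k_1$, relation \eqref{relation} is therefore a rational linear relation between elements of $R(0)^{1/2}\Gamma$. If
$|k'|\ne k_j$, its left side contains both $\ga_i$ with $i\ne j$. They belong to two different classes, while the right
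side involves only one class. If $|k'|=k_j$, the left side is a nonzero multiple of $\ga_j$, and the right side involves
a different class. Both cases contradict Lemma~\ref{le:indep}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:chain}}
Exclude the countably many $L_1$ for which some value of $h$ in \eqref{scale} is exceptional. Fix the ratio $n/m$ so
that $h$ is small enough, and take $\eta$, $\eps$, $\mathcal K$ from Proposition~\ref{pr:gen}. Exclude the countably many
$L_2$ for which a nonzero rational multiple of $h^{1/2}L_3/L_2$ lies in $\mathcal K$. Multiplying $m$ and $n$ by a
common factor, we may assume that $m\rho_0\in\Z$ and that $k_*$ and $1/m$ are as small as we wish compared with $\eps$.

We now measure $k$ in units of $\ga(\rho_0)$, $\rho$ in units of $\rho_0$, and $\mu$ in units of $\ga(\rho_0)^2$. Let
$\mu^0$ be the value of $\mu$ at $\eps=0$. By Lemma~\ref{le:inv}(i) and Proposition~\ref{pr:top},
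\begin{equation}\label{norm}
\begin{aligned}
\mu^0(k,r)&=-k^2+k\big(r^{-1/2}+o(1)\big),\\
\mu(k,r;s)&=\mu^0(k,r)+\eps\chi k\big(r^{-1/2}\cos s+o(1)\big).
\end{aligned}
\end{equation}
Given $k\in k_*\Z$ with $k\ge0.95$, we construct two resonant steps
\begin{equation}\label{steps}
(k,1)\ \longrightarrow\ (k-l,1+r)\ \longrightarrow\ (k+k_*,1).
\end{equation}

First we find real numbers $l\in[1/3,3/5]$ and $r$, with $|r^{-1/2}-l|\le10^{-3}$, such that
\begin{equation}\label{lr}
\mu^0(l,r)=0.39\,\eps\chi,\qquad\mu^0(k-l,1+r)=\mu^0(k,1).
\end{equation}
In the first equation, the difference of the two sides has opposite signs at $r^{-1/2}-l=\pm10^{-3}$. In the second,
the difference divided by $k$ equals
\[
2l+q-1-l(l+q)/k+o(1),\qquad q=(1+r)^{-1/2}.
\]
At $l=1/3$ we have $q<0.32$, and this is negative. At $l=3/5$ we have $q>0.51$, and it is positive for $k\ge0.95$.
The Poincar\'e--Miranda theorem gives a solution of \eqref{lr}.

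For this solution $r^{-1/2}=l+o(1)$ and $(k-l)q-k=-l(2k-l)+k\,o(1)$. Put
\[
u(s)=\mu(l,r;s),\qquad d(s)=\mu(k-l,1+r;s)-\mu(k,1;s).
\]
By \eqref{norm} and \eqref{lr},
\begin{align*}
u(s)&=\eps\chi\big(0.39+l^2\cos s+o(1)\big),\\
d(s)-u(s)&=\eps\chi\big(-2kl\cos s-0.39+k\,o(1)\big),\\
-d(s)-u(s)&=\eps\chi\big(2l(k-l)\cos s-0.39+k\,o(1)\big).
\end{align*}
We have $l^2\le0.36$ and $2kl>2l(k-l)\ge0.41$. Hence $u\ge c\eps$ for all $s$. Each of the other two functions takes a
value above $c\eps k$ and a value below $-c\eps k$ at the points $s=0,\pi$. Here $c>0$ does not depend on $k$.

Now replace $l$ and $r$ by the nearest points of their lattices. In the last function also replace $\mu(k,1;s)$ by
$\mu(k+k_*,1;s)$, and $\mu(l,r;s)$ by $\mu(l+k_*,r;s)$. By \eqref{mu1}, this changes $u$ by $O(k_*+1/m)$ and the other two
functions by $k\,O(k_*+1/m)$. So the signs persist, for all $k$ at once. Consequently each of the triads
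\[
(k,1),\ (-l,r),\ (k-l,1+r)\qquad\text{and}\qquad(k-l,1+r),\ (l+k_*,-r),\ (k+k_*,1)
\]
is resonant at some $s$, and its middle eigenvalue is positive. Both are rational. They satisfy the hypotheses of
Proposition~\ref{pr:gen}, since $2.7<r<9.1$, $k-l>k/3$ and $(k-l)/q>0.67$.

Start from a lattice point $k\in[0.95,0.96]$ and repeat \eqref{steps} indefinitely. If $(k,\rho)$ is the $n$-th pair
obtained, let $\mu_n(s)=\mu(k,\rho;s)$. Let $\pi_n(s)$ be the sum of the Riesz projectors of this eigenvalue in the two
sectors $(0,\pm k,\rho)$, extended by zero to the other sectors. It is a real projector of rank two.

Property (a) holds by \eqref{norm} and because the pairs with odd $n$ have different wave numbers. The spectral assertion
in (c) follows from Propositions~\ref{pr:top} and~\ref{pr:gen}(ii). Together with Lemma~\ref{le:alt}, applied in each
sector, it gives (b).

Finally, for the triad of the $n$-th step put $\Psi_j=\Phi_j+\mathcal R\Phi_j$ and $u_n=\Psi_2+\overline{\Psi_2}$. Every
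nonzero $e\in\ran\pi_n$ has the form $c\Psi_1+\overline{c\Psi_1}$ with $c\ne0$. The component of $Q(e,u_n)$ with wave
number $k_3$ and vertical frequencies in $\rho_3+\Z$ is exactly $cQ(\Phi_1,\Phi_2)$. So Proposition~\ref{pr:gen}(i) gives
$\pi_{n+1}Q(e,u_n)\ne0$. Undoing the scaling completes the proof. \qed

\appendix
\section{Appendix: resonances and invariant $C^1$ manifolds}
The mechanism of the next lemma is that of Hartman's example \cite{hartman}.

\begin{lemma}\label{le:hartman}
Let $S$ be a $C^3$ map near the origin of a real Hilbert space, with $S(0)=0$ and $T=DS(0)$ compact. Let $\cM\ni0$ be a
finite-dimensional $C^1$ submanifold with tangent space $E$ at $0$, and let $S$ map a neighbourhood of $0$ in $\cM$
into $\cM$. Let $0<\la_1<1<\la_2$ and $\la_3=\la_1\la_2$. Assume that:
\begin{itemize}
\item for $j=1,3$, the number $\la_j$ is a semisimple eigenvalue of $T$, with Riesz projector $\pi_j$, and it is the
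only point of the spectrum with modulus $\la_j$;
\item $E$ meets $\ran\pi_1$;
\item $\cM$ contains a backward orbit $\la_2^tu+O(\la_2^{(1+\alpha)t})$, $t\to-\infty$, with $\alpha>0$;
\item $\pi_3D^2S(0)(e,u)\ne0$ for every nonzero $e\in\ran\pi_1$.
\end{itemize}
Then $E$ meets $\ran\pi_3$.
\end{lemma}
\begin{proof}
Suppose not. Split the space as $Y_-\oplus\ran\pi_3\oplus Y_+$, according to whether the modulus of the spectrum is less
than, equal to, or greater than $\la_3$. Then $E=E_-\oplus E_+$ with $E_\pm\subset Y_\pm$. Choose a projector $\Pi$ onto $E$
which respects this splitting. Near $0$ we have $\cM=\{\xi+\phi(\xi):\xi\in E\}$ with $\Pi\phi=0$ and $D\phi(0)=0$. In the
coordinate $\xi$, the map $S$ is $\xi\mapsto T\xi+G(\xi)$, where $G\in C^1$ and $DG(0)=0$.

\emph{Step 1: a stable orbit.} Choose $r_-<\la_1<r_+<1$ with $r_+^2<r_-$, so that $\la_1$ is the only point of the spectrum
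in $r_-\le|\la|\le r_+$. The strong stable manifolds of $S|_\cM$ with the rates $r_\pm$ have different dimensions. So $\cM$
contains an orbit which is $O(r_+^t)$ but not $O(r_-^t)$. It solves the linear recursion up to $O(r_+^{2t})$. Hence it equals
$\la_1^te+O(r_-^t)$ with some nonzero $e\in\ran\pi_1$.

Take large integers $n_0$ and $n$, and for $0\le t\le n$ put
\[
p_t=\la_1^{t+n_0},\qquad q_t=\la_2^{t-n-n_0}.
\]
Shifting time in the two orbits and decreasing $\alpha$, we get orbits in $\cM$ of the form
\[
\sigma_t=p_t\big(e+O(p_t^\alpha)\big),\qquad\upsilon_t=q_t\big(u+O(q_t^\alpha)\big).
\]
Below, $\kappa$ denotes quantities which tend to $0$ as $n_0\to\infty$, uniformly in $n$. Constants $C_0$ may depend on $n_0$
but not on $n$.

\emph{Step 2: an orbit close to $\sigma_t+\upsilon_t$.} We seek an orbit $x_t\in\cM$ with $\Pi x_t=\Pi\sigma_t+\Pi\upsilon_t+d_t$,
$d_0\in E_+$ and $d_n\in E_-$. The equation is
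\[
d_{t+1}=Td_t+G(\Pi\sigma_t+\Pi\upsilon_t+d_t)-G(\Pi\sigma_t)-G(\Pi\upsilon_t).
\]
Choose $\vartheta\in(0,1)$ with $\la_1^\vartheta\la_2^{1-\vartheta}=\la_3$. The weight $p_t^\vartheta q_t^{1-\vartheta}$ is a
multiple of $\la_3^t$ and lies between $\min(p_t,q_t)$ and $\max(p_t,q_t)$. The nonlinear terms have Lipschitz constant $\kappa$,
and at $d_t=0$ they are bounded by $\kappa\min(p_t,q_t)$. Since $T/\la_3$ is hyperbolic on $E$, the contraction principle gives a
solution with $\|d_t\|\le p_t^\vartheta q_t^{1-\vartheta}$.

\emph{Step 3: the resonant component.} Put
\[
y_t=\frac{x_t-\sigma_t-\upsilon_t}{p_tq_t},\qquad N=\max_t\|y_t\|,\qquad Z=D^2S(0)(e,u).
\]
Taylor's formula for the smooth map $S$ gives
\begin{equation}\label{yt}
\la_3y_{t+1}=Ty_t+Z+O\big((p_t+q_t)^\alpha(1+N)\big).
\end{equation}
At $t=0$ we have
\[
p_0q_0(1-\Pi)y_0=\phi(\Pi x_0)-\phi(\Pi\sigma_0)-\phi(\Pi\upsilon_0).
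\]
The right side has norm at most $\kappa(\|d_0\|+q_0)$, and $d_0=p_0q_0\Pi y_0$. Hence $\|(1-\Pi)y_0\|\le\kappa N+C_0$.
Exchanging the roles of $\sigma$ and $\upsilon$ gives the same bound at $t=n$.

By the boundary conditions for $d_t$, the bound $\kappa N+C_0$ therefore holds for the $Y_-$ component of $y_0$, for the $Y_+$
component of $y_n$, and for $\pi_3y_0$ and $\pi_3y_n$. Solving \eqref{yt} forward in $Y_-$ and backward in $Y_+$, we obtain
$\|(1-\pi_3)y_t\|\le\kappa N+C_0$ for all $t$. On $\ran\pi_3$, equation \eqref{yt} gives
\[
\|\pi_3y_t-t\,\pi_3Z/\la_3\|\le\kappa N+C_0 .
\]
Taking $t=n$, we get $n\|\pi_3Z\|\le\kappa N+C_0$. Together these bounds give $N\le\kappa N+C_0$.

Fix $n_0$ so large that $\kappa\le1/2$. Then $N\le C_0$, and so $n\|\pi_3Z\|\le C_0$ for all $n$. This contradicts $\pi_3Z\ne0$.
\end{proof}

\end{document}
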